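\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Length bounds from right Engel-type subgroups]{A short proof of length bounds\\ from right Engel-type subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $g$ of a finite group $G$, write $R_n(g)=\langle [g,{}_nx]: x\in G\rangle$. Khukhro, Shumyatsky and Traustason bounded the position of $g$ in the generalized Fitting series and in the upper nonsoluble series of $G$ in terms of the corresponding length of $R_n(g)$ and the number of prime factors of $|g|$. We give a short proof of their theorems, with bounds that do not involve $|g|$. If $R_n(g)$ has generalized Fitting height $k$, then $g\in F^*_{3k+3}(G)$. If $R_n(g)$ has nonsoluble length $k$, then $g$ lies in a normal subgroup of nonsoluble length at most $k+1$.
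\end{abstract}

\maketitle

\section{Introduction}

Engel commutators are given by $[y,{}_0x]=y$ and $[y,{}_{i+1}x]=[[y,{}_ix],x]$. An element $g$ of a finite group $G$ and a positive integer $n$ determine the left and right Engel-type subgroups
$$
E_n(g)=\langle [x,{}_ng]:\,x\in G\rangle,\qquad R_n(g)=\langle [g,{}_nx]:\,x\in G\rangle .
$$
If either of them is trivial, then $g$ lies in the Fitting subgroup $F(G)$, by a theorem of Baer \cite{Ba}. Khukhro and Shumyatsky \cite{KS17} extended this by locating $g$ in certain normal series of $G$ in terms of the length of $E_n(g)$. Their bounds for nonsoluble groups depended also on the order of $g$, and Guralnick and Tracey \cite{GT} removed that dependence. For $R_n(g)$, three theorems parallel to those of \cite{KS17} were proved by Khukhro, Shumyatsky and Traustason \cite{KST}. We give a short proof of all three and strengthen the two that concern nonsoluble groups.

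Let $F_i(G)$ denote the terms of the Fitting series, so that $F_0(G)=1$ and $F_{i+1}(G)/F_i(G)=F(G/F_i(G))$. The Fitting height of a soluble group is the length of this series. The first theorem is \cite[Theorem~1.1]{KST} unchanged.

\begin{theo}\label{t1}
Suppose that $G$ is a finite soluble group, $g\in G$ and $n\ge1$. If $R_n(g)$ has Fitting height $k$, then $g\in F_{k+1}(G)$.
\end{theo}

The generalized Fitting subgroup $F^*(G)$ is the product of $F(G)$ and the subnormal quasisimple subgroups of $G$. Using $F^*$ in place of $F$ gives the \textit{generalized Fitting series} $F_i^*(G)$, whose length is the \textit{generalized Fitting height} $h^*(G)$.

\begin{theo}\label{t2}
Suppose that $G$ is a finite group, $g\in G$ and $n\ge1$. If $h^*(R_n(g))=k$, then $g\in F^*_{3k+3}(G)$.
\end{theo}

The \textit{upper nonsoluble series} $D_0\le B_1\le D_1\le\cdots$ of $G$ starts with the soluble radical $D_0=D_0(G)$. The factor $B_{i+1}/D_i$ is the socle of $G/D_i$, which is a direct product of non-abelian simple groups, and $D_{i+1}/B_{i+1}$ is the soluble radical of $G/B_{i+1}$. The least $i$ with $D_i(G)=G$ is the \textit{nonsoluble length} $\lambda(G)$.

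\begin{theo}\label{t3}
Suppose that $G$ is a finite group, $g\in G$ and $n\ge1$. If $\lambda(R_n(g))=k$, then $g\in D_{k+1}(G)$.
\end{theo}

In \cite[Theorems~1.2 and~1.3]{KST} the order of $g$ is a product of $m\ge1$ primes, and the indices in the conclusions are the right-hand sides of
$$
3k+3\le \frac{((k+1)m(m+1)+2)(k+3)}2,\qquad k+1\le\frac{(k+1)m(m+1)}2 .
$$
So Theorems~\ref{t2} and~\ref{t3} contain those results. As in \cite{KST}, the classification of finite simple groups enters only through the Schreier conjecture. We do not reach the indices $k+1$ and $k$ obtained for $E_n(g)$ in \cite{GT}. They would follow if Proposition~\ref{p-gen} held without its condition on simple sections, and we do not know whether it does.

The proof in \cite{KST} follows orbits of $g$ on simple factors down the upper nonsoluble series. It separates `pure' orbits from the others and relies on Propositions~5.2 and~5.3 of \cite{KS17} to pass from one layer to the next. None of this is needed here. A direct calculation shows that $R_n(g)$ contains the product of the simple factors in \textit{every} nontrivial orbit (Lemma~\ref{l-orb}). With this fact, the induction used for soluble groups works in a much wider class and places whole subnormal subgroups of $G$ inside $R_n(g)$ (Proposition~\ref{p-gen}). Lengths of subnormal subgroups are then easy to compare.

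Several ingredients come from earlier work. Lemma~\ref{l-ab}, the abelian case of Proposition~\ref{p-gen}, the deduction of Theorem~\ref{t1}, and the treatment of soluble factors in Section~\ref{s-gfh} are adapted from \cite{KS17,KST}. Those papers also use minimal $g$-invariant subgroups covering a section, and the idea of reducing to direct products of simple groups is proposed in \cite{KS17}. The device of showing that a minimal normal subgroup normalizes the Engel-type subgroup appears in the proof of \cite[Corollary~1.5]{GT}. The two-coordinate calculation that opens the proof of Lemma~\ref{l-orb} appears in \cite[Section~4]{KS26}, where it serves to bound the order of a group in terms of a right Engel sink. Everything we need from these papers is proved below.

\section{Preliminaries}

All groups are finite, $n\ge1$ is fixed, and $[x,y]=x^{-1}x^y=y^{-x}y$. Besides textbook facts we use two results.

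\smallskip
\textit{Baer's theorem} (\cite{Ba}; see \cite[12.3.7]{Ro}). If there is $j$ such that $[x,{}_jg]=1$ for all $x\in G$, then $g\in F(G)$. If there is $j$ such that $[g,{}_jx]=1$ for all $x\in G$, then $g$ lies in the hypercentre of $G$.

\smallskip
\textit{The Schreier conjecture} (a consequence of the classification; see \cite[Chapter~7]{GLS}). The outer automorphism group of a non-abelian simple group is soluble.

\smallskip
Let $X$ stand for $F^*_i$ or $D_i$. If $H$ is subnormal and $N$ is normal in $G$, then
\begin{equation}\label{e-rad}
X(H)=H\cap X(G)\qquad\text{and}\qquad X(G)N/N\le X(G/N).
\end{equation}
These relations are standard for the soluble radical and for $F^*$ (see \cite[Chapter~X, \S13]{HB}). They extend by induction to both series, since $B_{i+1}/D_i=F^*(G/D_i)$. In particular, $h^*(G/N)\le h^*(G)\le h^*(N)+h^*(G/N)$. For soluble groups $F_i^*=F_i$.

\begin{lemm}\label{l-sn}
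Let $H\le R\le G$ with $H$ subnormal in $G$. If $h^*(R)\le k$, then $H\le F_k^*(G)$. If $\lambda(R)\le k$, then $H\le D_k(G)$.
\end{lemm}

\begin{proof}
The subgroup $H$ is subnormal in $R$ as well. By \eqref{e-rad}, $X(R)=R$ gives $X(H)=H$, and hence $H\le X(G)$.
\end{proof}

The subgroup $R_n(g)$ maps onto the corresponding subgroup of any quotient of $G$, and it contains the corresponding subgroup of any subgroup of $G$ containing $g$. It is normalized by $C_G(g)$, in particular by $g$, because $[g,{}_nx]^c=[g,{}_nx^c]$ for $c\in C_G(g)$.

\begin{lemm}\label{l-ab}
If $A\le G$ is abelian and $g$-invariant, then $[a,{}_ng]\in R_n(g)$ for all $a\in A$.
\end{lemm}

\begin{proof}
For $x=ga^{-1}$ we have $[g,x]=a^ga^{-1}=[a,g]$, and $x$ acts on $A$ as $g$ does. Thus $[g,{}_nx]=[a,{}_ng]$.
\end{proof}

The next lemma is proved in \cite[Section~2]{KST} under the extra assumption that $g^r$ centralizes $T$.

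\begin{lemm}\label{l-orb}
Let $T\le G$ be a direct product of $r\ge2$ non-abelian simple groups that are permuted transitively by $\langle g\rangle$. Then $T\le R_n(g)$.
\end{lemm}

\begin{proof}
Since $R_1(g)=[G,g]$ is normal in $G$, it contains $R_2(g)$, so we may assume that $n\ge2$. Put $R=R_n(g)$ and let $S$ be one of the factors. As $R$ is $g$-invariant, it is enough to prove that $S\le R$.

For $a,b\in S$ take $x=a^{g^{-1}}b$. Then
\begin{equation}\label{e-x}
[g,x]=x^{-g}x=a^{g^{-1}}\cdot a^{-1}b\cdot b^{-g},
\end{equation}
with the three terms in $S^{g^{-1}}$, $S$ and $S^g$ respectively. Hence the $S$-coordinate of $[g,{}_nx]\in T$ is $[a^{-1}b,{}_{n-1}b]$. These coordinates run over all commutators $[c,{}_{n-1}b]$ with $b,c\in S$. Such commutators form a normal subset of $S$, and by Baer's theorem they are not all trivial, so they generate $S$. Therefore $R\cap T$ projects onto $S$.

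If $r\ge3$, the factors $S^{g^{-1}}$, $S$, $S^g$ are distinct, and $x$ commutes with the first and last terms in \eqref{e-x}. So $[g,{}_nx]$ itself lies in $S$, and $S\le R$.

Now let $r=2$. It suffices to find $s\in S\setminus\{1\}$ that normalizes $R$, for then
$$
S=[S,s]=[R\cap T,s]\le R.
$$
Put $h=g^2$, which normalizes $S$.

Suppose first that $h$ does not centralize $S$. The hypercentre of $S\langle h\rangle$ meets $S$ trivially and so centralizes $S$; thus it does not contain $h$. By Baer's theorem $[h,{}_ny]\ne1$ for some $y=h^ja$ with $a\in S$. Take $x=ya^g$. Then
$$
[g,x]=(a^ga^h)^{-1}aa^g=a^{-h}a=[h,y]\in S,
$$
and $x$ acts on $S$ as $y$ does. Hence $s=[g,{}_nx]=[h,{}_ny]$ is a nontrivial element of $R\cap S$.

Suppose finally that $h$ centralizes $S$, and choose $a\in S\setminus\{1\}$ of odd order. The element $u=aa^{-g}$ has odd order and is inverted by $g$. By Lemma~\ref{l-ab}, $R$ contains $[u,{}_ng]=u^{(-2)^n}$, and therefore $u\in R$. The element $aa^g$ commutes with $g$ and so normalizes $R$. We can take $s=u\cdot aa^g=a^2$.
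\end{proof}

\section{Fitting height}

All three theorems rest on the following proposition. For soluble $H$ it is \cite[Proposition~3.1]{KST}.

\begin{prop}\label{p-gen}
Let $g\in G$, and let $H\le G$ be a $g$-invariant subgroup with $H=[H,g]$. Suppose that $H$ has no $g$-invariant normal subgroups $V\le U$ for which $U/V$ is a non-abelian simple group. Then $H\le R_n(g)$.
\end{prop}

\begin{proof}
We use induction on $|H|$, and may assume that $H\ne1$ and $G=H\langle g\rangle$. Put $R=R_n(g)$, and let $M\le H$ be a minimal normal subgroup of $G$. The hypotheses pass to $H/M$, so $H\le MR$ and $G=MR\langle g\rangle$. We claim that $M$ normalizes $R$.

Let $M$ be abelian. Then $N_M(R)$ is normalized by $M$, $R$ and $g$, so it is $1$ or $M$. It contains $C_M(g)$, which proves the claim if $C_M(g)\ne1$. If $C_M(g)=1$, then $a\mapsto[a,g]$ is a bijection of $M$, and $M\le R$ by Lemma~\ref{l-ab}.

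Let $M$ be non-abelian. By hypothesis it has at least two simple factors. They are permuted transitively by $G$, and hence by $R\langle g\rangle$. The kernel of this action of $G$ does not contain $g$, since otherwise it would contain $[H,g]\langle g\rangle=G$. So $g$ has a nontrivial orbit, and $R$ contains one of the factors by Lemma~\ref{l-orb}. Conjugating by $R\langle g\rangle$ gives $M\le R$.

This proves the claim, and it follows that $R$ is normal in $G$. By Baer's theorem the image of $g$ lies in the hypercentre of $G/R$. Hence $H=[H,g,\dots,g]\le R$.
\end{proof}

We deduce a slightly more general form of Theorem~\ref{t1}, which will be used in Section~\ref{s-gfh}.

\begin{coro}\label{c-sol}
Let $Y$ be a soluble normal subgroup of $G$, and let $g\in G$. If $h^*(R_n(g))\le k$, then $g\in F_{k+1}(Y\langle g\rangle)$.
\end{coro}

\begin{proof}
The chain $Y\ge[Y,g]\ge[Y,g,g]\ge\cdots$ stabilizes at a soluble subgroup $H=[H,g]$ that is subnormal in $G$. Proposition~\ref{p-gen} gives $H\le R_n(g)$. By Lemma~\ref{l-sn} and \eqref{e-rad},
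$$
H\le Y\cap F_k^*(G)=F_k(Y)\le F_k(Y\langle g\rangle).
$$
For large $j$ we have $[x,{}_jg]\in H$ for all $x\in Y\langle g\rangle$. It remains to apply Baer's theorem to $Y\langle g\rangle/F_k(Y\langle g\rangle)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $Y=G$ in Corollary~\ref{c-sol}.
\end{proof}

\section{Nonsoluble length}

\begin{prop}\label{p-main}
Let $g\in G$, and let $N$ be a normal subgroup of $G$ containing every subnormal subgroup of $G$ that lies in $R_n(g)$. Then $gN\in D_1(G/N)$.
\end{prop}

\begin{proof}
Replacing $N$ by the preimage of $D_0(G/N)$ preserves the hypothesis and does not change the conclusion. So we may assume that $D_0(G/N)=1$. The socle of $G/N$ is then a direct product of non-abelian simple groups and has trivial centralizer. The elements of $G/N$ that normalize every factor form a normal subgroup. This subgroup is soluble modulo the socle by the Schreier conjecture, and so it lies in $D_1(G/N)$. Thus it suffices to show that $g$ normalizes every factor.

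Suppose it does not, and let $T$ be the product of the factors in a nontrivial orbit of $g$. Then $T$ is not simple, its only $g$-invariant normal subgroups are $1$ and $T$, and $T=[T,T]=[T,g]$. Choose $H$ minimal among the $g$-invariant subnormal subgroups of $G$ whose image in $G/N$ is $T$; the full preimage of $T$ is one such subgroup. By minimality,
$$
H=[H,H]=[H,g],
$$
and every proper $g$-invariant normal subgroup of $H$ has trivial image in $T$.

We check the remaining hypothesis of Proposition~\ref{p-gen}. Suppose that $V\le U$ are $g$-invariant normal subgroups of $H$ with $U/V$ non-abelian simple, and put $C=C_H(U/V)$. Since $H$ is perfect, the Schreier conjecture shows that $H$ induces on $U/V$ exactly the inner automorphisms. So $H/C$ is simple. Now $C$ is a proper $g$-invariant normal subgroup of $H$, so its image in $T$ is trivial. This makes $T$ a quotient of $H/C$, which is impossible because $T$ is neither trivial nor simple.

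Proposition~\ref{p-gen} therefore gives $H\le R_n(g)$. As $H$ is subnormal in $G$, we get $H\le N$, contrary to $T\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{l-sn}, Proposition~\ref{p-main} applies with $N=D_k(G)$. Hence $gN\in D_1(G/N)=D_{k+1}(G)/N$.
\end{proof}

\section{Generalized Fitting height}\label{s-gfh}

After one use of Proposition~\ref{p-main} only two soluble layers remain, and Corollary~\ref{c-sol} deals with each of them.

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{l-sn}, Proposition~\ref{p-main} applies with $N=F_k^*(G)$. Passing to $G/N$, we see that it is enough to prove the following: if $g\in D_1(G)$ and $h^*(R_n(g))\le k$, then $g\in F^*_{2k+3}(G)$.

Let $D_0\le B_1\le D_1$ be the first terms of the upper nonsoluble series of $G$. Define normal subgroups $P$, $Q$, $C$ of $G$ by
$$
P=F_{k+1}(D_0),\qquad Q/B_1=F_{k+1}(D_1/B_1),\qquad C=C_G(D_0/P).
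$$
Corollary~\ref{c-sol}, applied in $G/B_1$ with $Y=D_1/B_1$, gives $g\in Q$. Applied in $G$ with $Y=D_0$, it gives
$$
[D_0,g]\le D_0\cap F_{k+1}(D_0\langle g\rangle)=P,
$$
that is, $g\in C$. Thus $g$ lies in the last term of the series of normal subgroups
$$
1\le P\le C\cap B_1\le C\cap Q.
$$
The first and third factors are soluble of Fitting height at most $k+1$. The middle factor has the central subgroup $(C\cap D_0)/P$, and the quotient by it is isomorphic to a normal subgroup of $B_1/D_0$, hence to a direct product of non-abelian simple groups. So the middle factor is a product of its centre and normal quasisimple subgroups, and its generalized Fitting height is at most $1$. Therefore $h^*(C\cap Q)\le 2k+3$, and $g\in C\cap Q\le F^*_{2k+3}(G)$ by \eqref{e-rad}.
\end{proof}

\end{document}
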